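\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\cD{\mathcal D}\def\cJ{\mathcal J}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\fM{\mathfrak M}
\def\Si{\Sigma}\def\si{\sigma}\def\om{\omega}\def\La{\Lambda}\def\la{\lambda}
\def\De{\Delta}\def\vp{\varpi}\def\ve{\varepsilon}\def\tla{\widetilde\lambda}
\def\lra{\longrightarrow}\def\prt{\partial}
\def\lr#1{\langle#1\rangle}
\def\sgn{\operatorname{sgn}}\def\vdim{\operatorname{vdim}}\def\ind{\operatorname{ind}}

\begin{document}

\title{The orientability of moduli spaces of real maps:\\
necessary and sufficient conditions in each genus and degree}
\author{Claude}
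\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fix a real symplectic manifold of dimension at least~6, a topological type of real curves, and a degree of positive area. We determine when the corresponding moduli space of real $J$-holomorphic maps is orientable for every compatible~$J$. The main step shows that any loop of smooth real maps can be deformed to a loop of curves that are holomorphic for one and the same~$J$. For simply connected targets, the criterion involves only the second homology of the target and the tori and Klein bottles in its real locus. It turns the sufficient conditions of Georgieva and Zinger for genus~0, genus~1, and separating curves into necessary and sufficient conditions for every type and degree. We work out the answer for Fermat hypersurfaces of odd degree and show that the necessity statement is false in dimension~4.
\end{abstract}

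\tableofcontents

\section{Introduction}

A signed count of real $J$-holomorphic curves calls for an orientation of their moduli space, and there may be none. Conditions that provide one for bordered curves appear in \cite{FOOO,Sol,Ge}. Georgieva and Zinger \cite[Theorems~1.1, 1.2,~1.4]{GZ2} found conditions on the target and the degree that cover all real curves of genus~0 and~1 and separating curves of any genus. They later handled all genera and degrees at once by means of real orientations \cite{GZ3,GZ4}, a notion broadened by Georgieva and Ionel~\cite{GI}. Cr\'etois~\cite{Cr} described the orientation bundle in terms of Pin structures and divisors.

The conditions in these papers are sufficient ones. A converse for a given type and degree meets two difficulties. An orientation-reversing loop of smooth maps might not be represented by holomorphic maps. Moreover, a formula for the sign of a loop does not tell which loops exist once the domain and the degree are fixed. This paper removes the first difficulty for all targets of dimension at least~6 and the second for all simply connected targets.

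Let $(X,\om,\phi)$ be a \textsf{real symplectic $2n$-manifold}, so that $\phi$ is an involution with $\phi^*\om=-\om$. We write $L=X^\phi$ and $c_1=c_1(TX)$, and denote by $\cJ_\phi$ the space of $\om$-compatible almost complex structures with $\phi^*J=-J$. A \textsf{symmetric surface} $(\Si,\si)$ is a closed oriented surface with an orientation-reversing involution, connected unless stated otherwise. We denote its genus by~$g$, the number of its fixed circles by~$k$, and its group of orientation-preserving equivariant diffeomorphisms by~$\cD_\si$. It is \textsf{separating} if $\Si-\Si^\si$ is disconnected. Equivariant maps and sections are called \textsf{real}.

For $B\in H_2(X;\Z)$ and $J\in\cJ_\phi$, let $\fM(X,B;J)^{\phi,\si}$ be the moduli space of real $J$-holomorphic maps $u\colon\Si\to X$ of degree~$B$, with varying complex structure on~$\Si$, modulo~$\cD_\si$. As in~\cite{GZ2}, it is \textsf{orientable} if its Kuranishi structure is. This means that the line bundle
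\begin{equation}\label{or_e}
\det D_u\otimes(\det\bar\prt_{T\Si})^*,
\end{equation}
where $D_u$ is the linearized Cauchy-Riemann operator on real sections, has a $\cD_\si$-invariant orientation. The somewhere injective regular maps form a manifold $\fM^*(X,B;J)^{\phi,\si}$ of dimension
$$\vdim=\lr{c_1,B}+(n-3)(1-g),$$
and \eqref{or_e} is its orientation bundle.

A \textsf{loop} of real maps is a real map $u\colon M_h\to X$ from the mapping torus
$$M_h=(\R\times\Si)\big/\big((t+1,z)\sim(t,h(z))\big)$$
of some $h\in\cD_\si$. Its degree is that of $u_t=u(t,\cdot)$. Its \textsf{sign} $\ve(u)\in\Z_2$ is the value of the first Stiefel-Whitney class of~\eqref{or_e} on the base circle. A topological formula for $\ve(u)$ is given by \eqref{sign_e} and~\eqref{eps_e}.

\begin{thm}\label{main_thm}
Let $(X,\om,\phi)$ be a real symplectic $2n$-manifold with $n\ge3$, $(\Si,\si)$ be a symmetric surface, and $B\in H_2(X;\Z)$ satisfy $\om(B)>0$. The following are equivalent.
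\begin{enumerate}[label=(\arabic*)]
\item $\fM(X,B;J)^{\phi,\si}$ is orientable for every $J\in\cJ_\phi$.
\item $\ve(u)=0$ for every degree~$B$ loop of smooth real maps from $(\Si,\si)$ to $(X,\phi)$.
\end{enumerate}
If $\vdim\ge2$, they are also equivalent to the following.
\begin{enumerate}[label=(\arabic*),resume]
\item The manifold $\fM^*(X,B;J)^{\phi,\si}$ is orientable for a dense set of $J\in\cJ_\phi$.
\end{enumerate}
\end{thm}

The content of the theorem is the necessity of~(2). It is obtained without inhomogeneous perturbations and without changing the genus or the degree. Individual classes of positive area are known to be represented by symplectic surfaces \cite{Li,Le}, by Gromov's h-principle~\cite{Gr}. Here a whole loop of real curves has to be holomorphic for a single~$J$. For $n=3$, the members of such a loop generally meet one another, both on and off~$L$.

We next make (2) explicit for simply connected~$X$. Let $b_1,\ldots,b_k$ be oriented loops in~$L$, and write $\bar b$ for the reverse of a loop~$b$. A \textsf{motion} $H$ of these loops consists of a permutation~$\pi$ and, for each~$i$, a homotopy in~$L$ from $b_i$ to either $b_{\pi(i)}$ or~$\bar b_{\pi(i)}$. It is a \textsf{reversal} if the second alternative holds for all~$i$. A motion of one loop~$b$ is a \textsf{$b$-torus} if it ends at~$b$ and a \textsf{$b$-Klein bottle} if it ends at~$\bar b$.

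We regard $H$ as a 2-chain in~$X$ whose boundary is the final loops minus the initial ones. Its cylinders also glue into a closed surface mapping to~$L$. Let $w_2(H)\in\Z_2$ be the value of $w_2(TL)$ on this surface. Let $q(H)\in\Z_2$ be $w_2(H)$ plus the number of its components on which $w_1(TL)$ is nonzero, but vanishes on the loops~$b_i$ contained in the component. Thus $q=w_2$ if $L$ is orientable. We view $\Z_2$ as a subgroup of $\R/2\Z$.

\begin{thm}\label{ns_thm}
In the setting of Theorem~\ref{main_thm}, suppose $X$ is simply connected and $(\Si,\si)$ is not separating. Then $\fM(X,B;J)^{\phi,\si}$ is orientable for every $J\in\cJ_\phi$ if and only if the following hold for the restrictions $b_1,\ldots,b_k$ to the fixed circles of every degree~$B$ real map $\Si\to X$.
\begin{enumerate}[label=(N\arabic*)]
\item If $k<g$, or if $b_i$ is freely homotopic in~$L$ to $b_j$ or $\bar b_j$ for some $i\ne j$, then $n$ is odd.
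\item There is a homomorphism $\vp\colon H_2(X;\Z)\to\R/2\Z$ such that
\begin{alignat*}{2}
\vp(A+\phi_*A)&=\lr{c_1,A}&\quad&\text{for all }A\in H_2(X;\Z),\\
\vp(H)&=w_2(H)&&\text{for all $b_i$-tori }H,\\
\vp(H+\De_i+\phi\De_i)&=w_2(H)+\tfrac12\mu(\De_i)+n+1&&\text{for all $b_i$-Klein bottles }H,
\end{alignat*}
where $\De_i$ is a disk in~$X$ bounded by~$b_i$ and $\mu(\De_i)=\lr{c_1,\De_i-\phi\De_i}$ is its Maslov index.
\end{enumerate}
\end{thm}

The first equation in (N2) is solvable exactly when $c_1$ is even on all classes with $\phi_*A=-A$. It forces all Maslov indices to be even, so that $L$ is orientable, and makes the third equation independent of~$\De_i$. In particular, if $k=0$ and degree~$B$ real maps exist, the criterion is that $c_1$ be even on these classes and that either $g=0$ or $n$ be odd.

\begin{thm}\label{s_thm}
In the setting of Theorem~\ref{main_thm}, suppose $X$ is simply connected and $\Si^\si$ bounds a half $\Si^+\subset\Si$ of genus~$g_+$. Then $\fM(X,B;J)^{\phi,\si}$ is orientable for every $J\in\cJ_\phi$ if and only if the following hold for the restriction $\beta$ to~$\Si^+$ of every degree~$B$ real map $\Si\to X$ and for its oriented boundary loops $b_1,\ldots,b_k$.
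\begin{enumerate}[label=(S\arabic*)]
\item If $b_i$ is freely homotopic in~$L$ to~$b_j$ for some $i\ne j$, then $n+\lr{w_1(TL),b_i}$ is odd.
\item There is a homomorphism $\vp\colon H_2(X;\Z)\to\R/2\Z$ with $\vp(H)=q(H)$ for all $b_i$-tori~$H$.
\item Every reversal $H$ such that $H+\beta+\phi\beta$ is null-homologous in~$X$ satisfies
\begin{equation}\label{rev_e}
q(H)+\frac{\lr{c_1,B}+k_-}2+\sgn\pi_-+(n+1)\big(g_++k-1+\sgn\pi\big)=0\in\Z_2.
\end{equation}
\end{enumerate}
Here $k_-$ is the number of loops~$b_i$ on which $w_1(TL)$ is nonzero, $\pi_-$ is the restriction of~$\pi$ to these loops, and $\sgn\in\Z_2$ denotes the parity of a permutation.
\end{thm}

The hypotheses in \cite[Theorems~1.1,~1.4]{GZ2} require $L$ to be orientable and $w_2(TL)$ to be the restriction of a class $\vp\in H^2(X;\Z_2)$. In the exact conditions, $\vp$ has circle coefficients and is compared with $w_2(TL)$ only on surfaces swept out by the loops~$b_i$. The answer does depend on the type and the degree, already for the following hypersurfaces, which include the projective spaces.

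\begin{crl}\label{F_crl}
Let $n\ge3$, $a\in\Z^+$ be odd, and $X\subset\P^{n+1}$ be the hypersurface $\sum Z_i^a=0$ with the standard conjugation~$\phi$. Let $d\in\Z^+$, with $d$ even if $k=0$. Then $\fM(X,d;J)^{\phi,\si}$ is orientable for every $J\in\cJ_\phi$ if and only if one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item $n$ is odd and $a\equiv1\bmod4$;
\item $n$ is odd, $d$ is even, and either $(\Si,\si)$ is separating or $k\le1$;
\item $n$ is even, $d$ is odd, $(\Si,\si)$ is separating, $k=1$, and $n+g+1+(n+2-a)d\equiv0\bmod4$.
\end{enumerate}
\end{crl}

For example, the Fermat cubic threefold satisfies the hypotheses of \cite[Theorem~1.2]{GZ2} in every even degree. Exactly one of its five moduli spaces of genus~2 in such a degree is nevertheless non-orientable for some~$J$, and in fact for an open set of~$J$.

If $\om(B)\le0$, there are no non-constant holomorphic maps of degree~$B$. If $n=1$, the moduli spaces are always orientable~\cite{GI}. In the remaining case $n=2$, the necessity of~(2) fails, because embedded curves can be oriented for a different reason.

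\begin{thm}\label{four_thm}
Let $(X,\om,\phi)$ be a closed connected real symplectic 4-manifold with $H^1(X;\Z)=0$. Let $B$ be a primitive class such that $B^2-\lr{c_1,B}=2g-2$ and
$$\chi(B)\equiv\tfrac12\big(B^2+\lr{c_1,B}\big)+\tfrac1{12}\lr{c_1^2+c_2(TX),X}$$
is even. Then $\fM(X,B;J)^{\phi,\si}$ is orientable for every $J\in\cJ_\phi$ and every $(\Si,\si)$ of genus~$g$. There are such $X$, $B$, and~$\si$, with nonempty moduli space for some~$J$, for which condition~(2) of Theorem~\ref{main_thm} fails.
\end{thm}

As in~\cite{GZ2}, all statements concern the uncompactified moduli spaces. When our conditions fail, we produce some~$J$ with a non-orientable moduli space; we make no such claim for a prescribed~$J$, such as an integrable one.

Section~\ref{prelim_sec} derives the formula for the sign of a loop. Theorem~\ref{main_thm} is proved in Section~\ref{real_sec}, and Theorems~\ref{ns_thm} and~\ref{s_thm} in Section~\ref{sc_sec}. Section~\ref{appl_sec} contains the proofs of Corollary~\ref{F_crl} and Theorem~\ref{four_thm}.

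\section{Preliminaries}\label{prelim_sec}

The results of this section are in substance due to Cr\'etois \cite[Proposition~1.2, Theorems~1.1,~1.2, Corollary~1.4]{Cr}; see also \cite{Ge,GZ2,GZ3}. We include short proofs, since we need them in a particular form and for disconnected surfaces.

\subsection{The sign of a loop}

Let $\Si$ be a disjoint union of symmetric surfaces, $M=M_h$, and $F=M^\si$. After an isotopy of~$h$, a neighborhood of each fixed circle is an annulus around $\R/\Z$ in $\C/\Z$ with $\si(z)=\bar z$, and $h$ permutes these annuli by maps $z\mapsto\pm z$. The components of~$F$ are tori and Klein bottles. We extend the complex structure of the annuli to all fibers of~$M$, so that $\si$ is anti-holomorphic.

A \textsf{real bundle pair} is a complex vector bundle $V\to M$ with an anti-linear involution lifting~$\si$. Its fixed locus is a real vector bundle $V^\si\to F$. Let $\la(V)\in\Z_2$ be the value on the base circle of $w_1$ of the determinant of a family of real Cauchy-Riemann operators on~$V$. It depends only on~$V$ and is additive. We set
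$$\tla(V)=\la(V)+(\operatorname{rk}V)\la(\C).$$

A \textsf{multisection} is a $\si$-invariant closed 1-submanifold $Z\subset M$ transverse to the fibers. It determines a fiberwise holomorphic rank~1 real bundle pair~$\cO(Z)$, and we write $\La(\pm Z)$ for $\La\otimes\cO(Z)^{\pm1}$. For a multisection $C\subset F$, let $\sgn C$ be the parity of the monodromy of $C\to S^1$. The class $w_1(\cO(C)^\si)$ is dual to~$C$.

Every class in $H^1(F;\Z_2)$ is dual to a multisection. Indeed, on a component of~$F$, the two classes that are nonzero on the fiber circles are dual to curves meeting each circle once. The third nonzero class is dual to a multisection meeting each circle twice, which is connected on a torus and has two components on a Klein bottle.

For any $\si$-invariant closed 1-submanifold $Z\subset M-F$, let
$$|Z|_\si=\lr{w_1(M/\si),Z/\si}\in\Z_2.$$
This is the parity of the number of components of~$Z$ preserved by~$\si$.

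\begin{prp}\label{sign_prp}
Let $V\to M$ be a real bundle pair, $\La=\La_\C^{\rm top}V$, and $C\subset F$ be a multisection dual to $w_1(V^\si)$. Let $Z$ be the zero set of a transverse real section of $\La(-C)$ with no zeros on~$F$. Then
\begin{equation}\label{sign_e}
\tla(V)=\lr{w_2(V^\si)+w_1(V^\si)^2,F}+\sgn C+|Z|_\si.
\end{equation}
If $\Si$ is connected and $u\colon M_h\to X$ is a loop, then
\begin{equation}\label{eps_e}
\ve(u)=\tla(u^*TX)+(n+1)\delta(h),
\end{equation}
where $(-1)^{\delta(h)}$ is the determinant of $h$ on $H_1(\Si/\si;\R)$.
\end{prp}

\begin{proof}
(1) Let $E$ be a rank~1 pair and $Y$ be a multisection. The fiberwise exact sequences $0\to E\to E(Y)\to E(Y)|_Y\to0$ show that $\la(E(Y))+\la(E)$ is $w_1$ of the bundle over $S^1$ formed by the real sections of $E(Y)$ over the fibers of~$Y$. Thus
\begin{equation}\label{twist_e}
\la(E(Y))+\la(E)=\begin{cases}\sgn Y+\lr{w_1(E(Y)^\si),Y},&\text{if }Y\subset F;\\
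|Y|_\si,&\text{if }Y\cap F=\emptyset.\end{cases}
\end{equation}
In the second case, each conjugate pair of points contributes a complex line, whose orientation changes when the two points are interchanged.

A rank~1 pair trivialized along~$F$ is classified by its relative Euler class. This class has coefficients in the orientation system of~$M/\si$ and is dual to the class in $H_1(M/\si;\Z)$ of the zero set of a section. The latter group is generated by multisections disjoint from~$F$, since a loop in a fiber followed by a multisection is homotopic to a multisection. Hence $\La(-C)\approx\cO(Y_1)\otimes\cO(Y_2)^{-1}$ with $[Z/\si]=[Y_1/\si]-[Y_2/\si]$. By~\eqref{twist_e}, $\tla(\La(-C))=|Z|_\si$, and then \eqref{sign_e} holds for~$\La$.

(2) It remains to show that
$$e(V)\equiv\tla(V)+\tla(\La)+\lr{w_2(V^\si),F}$$
vanishes. By~\eqref{twist_e}, $e(V\oplus\cO(Y))=e(V)$ for every multisection $Y\subset F$. Adding three such summands, dual to $\alpha$, $\alpha'$, and $\alpha+\alpha'$, changes $w_2(V^\si)$ by $\alpha^2+\alpha\alpha'+\alpha'^2$. This can be any class in $H^2(F;\Z_2)$. We can thus assume that $w_2(V^\si)=0$ and that $V$ has rank $r\ge3$. Then $V^\si$ has $r-1$ independent sections. They extend to independent real sections over~$M$, because $\mathrm{SU}(r)$ is 2-connected. So $V\approx\La\oplus\C^{r-1}$ and $e(V)=0$.

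(3) For connected~$\Si$, the real $\bar\prt$-operator on~$\C$ has kernel~$\R$ and cokernel $H^1(\Si/\si;\R)$, so $\la(\C)=\delta(h)$. Let $K$ be the vertical cotangent bundle. Serre duality gives $\la(K^*)=\la(K^{\otimes2})$. The equality $e(K\oplus K)=0$ gives $\tla(K^{\otimes2})=\lr{w_1(F)^2,F}=0$. Since $\ve(u)=\la(u^*TX)+\la(K^*)$, this proves~\eqref{eps_e}.
\end{proof}

\subsection{Separating surfaces}

Suppose $\Si$ is the union of two halves $\Si^+$ and $\si(\Si^+)$ meeting along~$\Si^\si$. We define $q(V)$, $k_-$, and $\pi_-$ as in the introduction, with $V^\si\to F$ in place of the pull-back of~$TL$.

\begin{crl}\label{sep_crl}
Suppose $h$ preserves the halves $(e=0)$ or interchanges them $(e=1)$. Then
$$\tla(V)=q(V)+\sgn\pi_-+e\,\frac{\deg V|_\Si+k_-}2.$$
If $\Si$ is connected, then $\delta(h)=\sgn\pi+e(g_++k-1)$.
\end{crl}

\begin{proof}
A component of~$F$ with $r$ circles in each fiber is a Klein bottle if and only if $er$ is odd. Choose $C$ as above. If $w_1(V^\si)$ is nonzero on the circles, the component contributes $r$ to the degree of~$C$ and $er+r-1$ to $\lr{w_1^2,F}+\sgn C$. If it is zero on the circles but not on the component, the contributions are $2r$ and $1+er$. Otherwise they are~0. Writing $\deg C=k_-+2r_0$, we obtain
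$$\lr{w_2+w_1^2,F}+\sgn C=q(V)+\sgn\pi_-+e(k_-+r_0).$$
The class $w_1(M/\si)$ is $e$ times the dual of a fiber, so $|Z|_\si=e(\deg V|_\Si-\deg C)/2$. The first claim now follows from~\eqref{sign_e}.

The boundary circles span a subspace $\R^k/\R$ of $H_1(\Si/\si;\R)$, on which $h$ acts by $(-1)^e\pi$. The quotient is a symplectic space of dimension~$2g_+$, and $h$ multiplies its form by~$(-1)^e$. This gives the second claim.
\end{proof}

\section{Loops of holomorphic maps}\label{real_sec}

\begin{prp}\label{real_prp}
Let $n\ge3$ and $\om(B)>0$. Every degree~$B$ loop $M_h\to X$ is homotopic through real maps to a loop~$u$ such that all $u_t$ are somewhere injective $J$-holomorphic immersions for one $J\in\cJ_\phi$. If $\vdim\ge2$, then $J$ can be chosen so that all $u_t$ are regular.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Condition~(2) says that \eqref{or_e} has an invariant orientation over the space of all pairs consisting of a smooth real map of degree~$B$ and a complex structure on $(\Si,\si)$. It thus implies (1) and~(3). The sign is a homotopy invariant, so Proposition~\ref{real_prp} shows that (1) implies~(2). By the Implicit Function Theorem, a loop of somewhere injective regular maps persists for all nearby~$J$. Therefore (3) implies~(2) if $\vdim\ge2$.
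\end{proof}

We prove the proposition in three steps. Let $M=M_h$, $T^vM$ be its vertical tangent bundle, and $P_p=du(T_p^vM)$. We call a map \textsf{generic} on a set if it is an immersion there with no triple points and with transverse double points. For $n>3$, this means that there are no double points.

\subsection{Symplectic immersions}

Realize $L$ as a closed real-analytic submanifold of some~$\R^\ell$. Near~$L$, the nearest point projection complexifies to a holomorphic retraction~$\varrho$ of a neighborhood of~$L$ in~$\C^\ell$ onto a complex submanifold $L_\C$ with real locus~$L$. The standard K\"ahler form makes $L_\C$ a real symplectic manifold. By the equivariant Weinstein Neighborhood Theorem, we can identify neighborhoods of~$L$ in $X$ and in~$L_\C$. This gives a compatible integrable structure~$J_0$ near $L\subset X$.

\begin{lmm}\label{sympl_lmm}
The given loop is homotopic to a loop $u$ such that $u^*\om$ is positive on $T^vM$. Moreover, $u$ is fiberwise $J_0$-holomorphic on a closed invariant collar~$U$ of~$F$, it is generic on $U-F$, and $u(U-F)\cap L=\emptyset$.
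\end{lmm}

\begin{proof}
(1) Since $\dim F<\dim L$, we can perturb $u|_F$ so that it immerses every fiber circle. Truncating its Fourier series along these circles gives a fiberwise holomorphic real map $f$ from a collar of~$F$ to~$\C^\ell$. On a thin collar, $v=\varrho\circ f$ is a fiberwise holomorphic immersion close to~$u$. Its derivative normal to~$F$ is a nonzero vector in $J_0TL$, so $v^{-1}(L)=F$ there.

At finitely many distinct and pairwise non-conjugate points off~$F$, the values and $t$-derivatives of~$f$ can be varied independently by adding trigonometric polynomials with $t$-dependent coefficients. The condition $\prt_tv\in\C\,\prt_zv$ has codimension $2n-2>3$, and triple points have codimension $4n>9$. By the parametric transversality theorem, $v$ is generic off~$F$ after a small change of~$f$. We deform $u$ so that it equals~$v$ near~$F$.

(2) In the rest of the proof, all forms are restricted to the fibers. Since $u^*\om>0$ near~$F$ and $\om(B)>0$, there is a positive 2-form $\Omega$ with $\si^*\Omega=-\Omega$ that equals $u^*\om$ near~$F$ and has integral $\om(B)$ on each fiber. By symmetry, $\Omega-u^*\om$ has integral zero on each component of $\Si-\Si^\si$ in each fiber. Choosing compactly supported primitives locally in~$t$, patching in~$t$, and averaging gives
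$$\Omega-u^*\om=d\alpha,\qquad\si^*\alpha=-\alpha,\qquad\alpha=0\text{ near }F.$$
Every compactly supported function is a difference of two squares of such functions. So $\alpha$ is a finite sum of forms $\alpha'-\si^*\alpha'$ with $\alpha'=\pm\frac12a^2dx$. Here $a$ is supported in a box with coordinates $(t,x,y)$ which is disjoint from its conjugate and whose closure is mapped into a Darboux chart. It suffices to change $u^*\om$ by $d\alpha'$, up to an arbitrarily small error, by an arbitrarily $C^0$-small change of~$u$ in such a box. We then make the conjugate change in the conjugate box and pass to the next term.

(3) We use a spiral in the manner of Nash and Gromov~\cite{Gr}. After a $C^1$-small perturbation, $\prt_yu\ne0$ on a smaller box containing the support of~$a$. Choose a complement $E$ to $\R\,\prt_yu$ in its $\om$-orthogonal. This is a symplectic subbundle of the trivial bundle~$\R^{2n}$. Projecting $\prt_y$ to~$E$ along $E^\om$ defines a symplectic connection in the $y$-direction. Parallel transport yields sections $e_1,e_2$ of~$E$ with
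$$\om(e_1,e_2)=\pm1,\qquad\om(e_i,\prt_yu)=0,\qquad\om(e_i,\prt_ye_j)=0,$$
where the sign is the one in~$\alpha'$. For large~$\tau$, let
$$u'=u+\tau^{-1/2}a\,\big(\cos(\tau x)e_1+\sin(\tau x)e_2\big).$$
The three identities give
$$\om(\prt_xu',\prt_yu')=\om(\prt_xu,\prt_yu)\mp a\,\prt_ya+O(\tau^{-1/2}),$$
that is, $u'^*\om=u^*\om+d\alpha'+O(\tau^{-1/2})$. None of these changes affects a sufficiently thin collar~$U$.
\end{proof}

\subsection{Double points}

Two symplectic planes need not be complex for a common compatible~$J$. We therefore have to adjust the double points that occur for $n=3$.

\begin{lmm}\label{double_lmm}
The given loop is homotopic to a loop $u$ such that $u^*\om$ is positive on $T^vM$, $u$ is generic on $M-F$, $u(M-F)\cap u(F)=\emptyset$, and each $y\in u(M)$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $u$ is fiberwise $J_0$-holomorphic near $u^{-1}(y)$;
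\item $u^{-1}(y)$ is one point of $M-F$;
\item $u^{-1}(y)=\{p,p'\}\subset M-F$, and $P_p$ and $P_{p'}$ are $\om$-orthogonal.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Start with the loop of Lemma~\ref{sympl_lmm}. Since $\si$ is free off~$F$, multijet transversality applies to tuples of pairwise non-conjugate points. A small perturbation on $M-U$ achieves the following conditions, which already hold on~$U$.
\begin{itemize}
\item $u|_{M-F}$ is an immersion missing $u(F)$; this uses $3+2<2n$.
\item Non-conjugate pairs give only transverse double points, none of them on~$L$, and pairwise non-conjugate triples give no triple points.
\item If $p\notin F$ and $u(p)\in L$, then $n=3$ and $T=du(T_pM)$ is complementary to both eigenspaces $T_\pm$ of~$d\phi$.
\end{itemize}
The last condition is equivalent to $T\cap d\phi(T)=0$, so the double points $u(p)=u(\si p)$ are transverse too. Thus $u$ is generic on $M-F$, and we are done if $n>3$.

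Let $n=3$. The double points with a preimage outside the interior of~$U$ cannot accumulate, because $u$ is generic off~$F$ and $u(M-F)$ misses $u(F)$. So there are finitely many, and it suffices to arrange~(c) at one of them, $y=u(p)=u(p')$, without creating new double points. We change $u$ near~$p$ and make the conjugate change near~$\si p$.

(2) Take coordinates $\xi\in\R^3$ centered at~$p$, the first two along the fibers. Take a chart at~$y$ in which the sheet through~$p'$ is a linear subspace~$T'$ if $p'\ne\si p$, and in which $\phi$ is linear if $p'=\si p$. Call a pair or triple of vectors $(v_1,v_2,\ldots)$ in $T_yX$ \textsf{admissible} if $\om(v_1,v_2)>0$ and the vectors are independent modulo~$T'$ in the first case and modulo each of $T_+$ and $T_-$ in the second. The columns of $\Theta_0=d_pu$ are admissible.

The pairs with $\om(v_1,v_2)>0$ form a connected open set, in which the inadmissible ones have codimension~2. So the admissible pairs form a connected set. One of them spans a plane~$P$ as required in~(c). In the first case, take a symplectic plane in $P_{p'}^\om$ not containing the line $T'\cap P_{p'}^\om$. In the second, identify $T_yX$ with the standard real symplectic~$\C^3$ and take $P=\C(1,\mathrm i,0)$, which is orthogonal to its conjugate. The admissible triples form a fiber bundle over the admissible pairs. Hence there is a smooth path $\Theta_s$, $s\in[0,1]$, of linear maps with admissible columns such that $\Theta_1(\R^2)=P$.

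(3) For small $\epsilon>0$, choose $\psi\colon[0,\infty)\to[0,1]$ with $\psi=1$ near~0, $\psi(r)=0$ for $r\ge\epsilon$, and $|r\psi'(r)|\le\epsilon$. Let
$$u'(\xi)=u(\xi)+\big(\Theta_{\psi(|\xi|)}-\Theta_0\big)\xi.$$
For $|\xi|\le\epsilon$ and $\Theta=\Theta_{\psi(|\xi|)}$, we have $d_\xi u'=\Theta+O(\epsilon)$ and $u'(\xi)=\Theta\xi+O(\epsilon|\xi|)$. So $u'$ is a fiberwise symplectic immersion, and in the first case it meets $T'$ only at~0.

If $u'(\xi)$ equals $u'(\xi')$, or equals $\phi u'(\xi')$ in the second case, then $|\xi'|$ and $|\xi|$ are comparable, uniformly in~$\epsilon$. The bound on $\psi'$ then gives
$$u'(\xi)-u'(\xi')=\Theta(\xi-\xi')+O(\epsilon|\xi-\xi'|),\qquad u'(\xi')=\Theta\xi'+O(\epsilon|\xi|).$$
The first estimate shows that $u'$ is injective near~$p$. In the second case, $|\Theta\xi-\phi\Theta\xi'|\ge c(|\xi|+|\xi'|)$ for a uniform $c>0$, so $u'$ meets its conjugate only at~0. All other parts of $u(M)$ stay away from~$y$. Since $d_0u'=\Theta_1$, this proves the lemma.
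\end{proof}

\subsection{The almost complex structure}

\begin{proof}[Proof of Proposition~\ref{real_prp}]
(1) Let $u$ be as in Lemma~\ref{double_lmm}. Call a metric on an open subset of~$X$ \textsf{adapted} if it makes $P_p$ orthogonal to $P_p^\om$ whenever $u(p)$ lies in this subset. This condition is linear in the metric and is preserved by~$\phi$.

Adapted metrics exist near every $y\in X$. This is clear off $u(M)$ and in case~(b). In case~(a), take $\om(\cdot,J_0\cdot)$. In case~(c), choose an inner product at~$y$ for which $P_p$, $P_{p'}$, and $(P_p\oplus P_{p'})^\om$ are mutually orthogonal. Extend it along each of the two sheets subject to the condition imposed by that sheet. Since the sheets meet transversally at~$y$ only, these extensions come from one smooth metric near~$y$.

A partition of unity and averaging give a $\phi$-invariant adapted metric~$\mathsf g$ on~$X$. Define $S$ by $\om=\mathsf g(S\cdot,\cdot)$ and let $J=S(-S^2)^{-1/2}$. Then $J\in\cJ_\phi$. Every $P_p$ is preserved by~$S$ and thus by~$J$. So each $u_t$ is $J$-holomorphic for the induced complex structure on its domain.

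Let $G$ be the set of $p\in M-F$ with $u^{-1}(u(p))=\{p\}$. It is open and invariant, has countable complement in $M-F$, and is embedded by~$u$ into $X-L$. In particular, each $u_t$ is somewhere injective.

(2) Suppose $\vdim\ge2$. Let $\cN=u^*TX/T^vM$ and let $D_t$ be the normal Cauchy-Riemann operator of~$u_t$ on real sections. It has index $\vdim$ and is onto if and only if $u_t$ is regular. The image $\nu$ of $\prt_tu$ in~$\cN$ satisfies $D_t\nu_t=0$ and has no zeros on~$G$. The normal bundle of $u(G)$ is $\cN/\R\nu$.

We vary $D_t$ through the normal derivative of~$J$, as in~\cite{We}. Let $Y$ be a symmetric $J$-anti-linear endomorphism of~$TX$ with $\phi^*Y=-Y$ that vanishes along $u(M)$. Replacing $J$ by $J\exp(-JY)\in\cJ_\phi$ keeps all $u_t$ holomorphic and adds to~$D_t$ the normal component of
$$\eta\longmapsto\tfrac12(\nabla_\eta Y)\circ J\circ du_t.$$
The normal derivative of~$Y$ along $u(G)$ can be prescribed freely, and its block $P_p\to P_p^\om$ is an arbitrary anti-linear map. We can thus add to~$D_t$ any equivariant $\R$-linear bundle map
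$$\kappa\colon\cN/\R\nu\lra(T^vM)^{*0,1}\otimes_\C\cN$$
with compact support in~$G$.

(3) Let $E_t$ be the space of real $W^{1,2}$-sections of~$\cN$ over the fiber~$t$, modulo~$\R\nu_t$. The operator $D_t+\kappa\colon E_t\to L^2$ has index $\vdim-1$. It fails to be onto exactly when the equation
\begin{equation}\label{cok_e}
(D_t+\kappa)^*\zeta=0,\qquad\|\zeta\|_{L^2}=1,
\end{equation}
has a solution. For fixed~$\kappa$, this is a Fredholm equation in $(t,\zeta)$ of index $1-\vdim<0$.

At a solution with $\kappa=0$, the linearization in $(\kappa,\zeta)$ is onto. Indeed, an element $\eta\in E_t$ annihilating its image satisfies $D_t\eta=0$ and $\lr{\kappa\eta,\zeta}_{L^2}=0$ for all~$\kappa$. By unique continuation, $\zeta$ is nonzero on some small disk in~$G$ in this fiber. On this disk, $\eta=f\nu_t$ for a real-valued function~$f$. Since $0=D_t\eta=\bar\prt f\otimes\nu_t$, the function $f$ is constant. By unique continuation again, $\eta=0$ in~$E_t$.

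The solutions of~\eqref{cok_e} with $\kappa=0$ form a compact set. So the equation is transverse for $\kappa$ near~0 in a suitable finite-dimensional space. By Sard's Theorem, it has no solutions for almost every such~$\kappa$. For the corresponding almost complex structure, all $u_t$ are regular.
\end{proof}

\section{Simply connected targets}\label{sc_sec}

In this section, $X$ is simply connected, $n$ is arbitrary, and maps need only be continuous. We show that all loops starting at a real map $u_0\colon\Si\to X$ have sign~0 if and only if $u_0$ satisfies the conditions of Theorem~\ref{ns_thm} or~\ref{s_thm}. Together with Theorem~\ref{main_thm}, this proves both theorems.

\subsection{Punctured loops}

A \textsf{punctured loop} consists of distinct, pairwise non-conjugate points $p_1,\ldots,p_l\in M_h-F$ off the fiber $t=0$ and a real map
$$u\colon M_h-\{p_1,\si p_1,\ldots,p_l,\si p_l\}\lra X$$
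such that the class $A_i\in H_2(X;\Z)$ of a small sphere around each~$p_i$ satisfies $\lr{c_1,A_i}=0$. Its \textsf{flux} is $A(u)=\sum A_i$. A small sphere around $\si p_i$ has class $-\phi_*A_i$, so $\phi_*A(u)=A(u)$. Since $\phi^*c_1=-c_1$, the condition on~$A_i$ is automatic if $l=1$.

By this condition, $u^*TX$ extends to a real bundle pair~$V$ over~$M_h$. The extension is unique up to isomorphism, as $\pi_2(\mathrm U(n))=0$. We set $\tla(u)=\tla(V)$ and define $\ve(u)$ by~\eqref{eps_e}. The quantities $A$, $\tla$, and $\delta$ are additive under concatenation of punctured loops starting at~$u_0$. The restriction $u|_F$ is a motion of the boundary loops of~$u_0$.

\begin{lmm}\label{ext_lmm}
Let $\Si$ be connected.
\begin{enumerate}[label=(\arabic*)]
\item If $h\in\cD_\si$ permutes the oriented fixed circles in the same way as a motion~$H$, then $H$ extends to a punctured loop on~$M_h$ starting at~$u_0$ with $l=1$.
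\item If a punctured loop has flux~0 and all $p_i$ lie in one component of $(0,1)\times(\Si-\Si^\si)$, there is an unpunctured loop with the same $u_0$, $h$, motion, and sign.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) The map is prescribed over the boundary of $[0,1]\times(\Si/\si)$. This manifold is obtained from its boundary by attaching cells, with only one of dimension~3. Each of them lifts to a pair of conjugate cells. Since $X$ is simply connected, the map extends equivariantly over the 2-skeleton, and then radially over the punctured 3-cells.

(2) Choose a ball $Q$ in this component that contains all~$p_i$ and is disjoint from $\si(Q)$. By the Hurewicz Theorem, $u|_{\prt Q}$ extends over~$Q$; use the conjugate extension over~$\si(Q)$. The pair $V$ does not change, since $\pi_2(\mathrm U(n))=0$.
\end{proof}

Define
$$R_0=\big\{\big(A+\phi_*A,\lr{c_1,A}\big)\colon A\in H_2(X;\Z)\big\}\subset H_2(X;\Z)\oplus\Z_2.$$
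The next lemma shows that the flux and the sign are determined modulo~$R_0$ on the real locus.

\begin{lmm}\label{key_lmm}
Let $u$ and $u'$ be punctured loops on $M$ and~$M'$, whose fibers may be different and disconnected. If $u|_F$ and $u'|_{F'}$ are homotopic in~$L$ under some identification $F\approx F'$ over~$S^1$, then
$$\big(A(u)-A(u'),\tla(u)+\tla(u')\big)\in R_0.$$
\end{lmm}

\begin{proof}
The normal bundles of $F$ and $F'$ are their orientation bundles. So the identification extends to an orientation-preserving equivariant identification of collars $U\approx U'$ over~$S^1$. After a homotopy, $u=u'$ on~$U$. In Proposition~\ref{sign_prp}, use the same~$C$ for both loops, and sections that agree and are nonzero on~$U$ and are nonzero at the punctures. Then
$$\tla(u)+\tla(u')=|Z|_\si+|Z'|_\si.$$

Glue $M-U$ to $M'-U'$, reversing the orientation of the latter. The result is a closed oriented 3-manifold~$Y$ with a free orientation-reversing involution~$\si$ and a punctured real map~$v$ to~$X$. Since $\cO(C)$ is trivialized off~$C$, the two sections give a real section~$s$ of $v^*\La_\C^{\rm top}TX$ with zero set $\widehat Z=Z\cup Z'$.

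Choose a function $f$ on~$Y$ with $f\circ\si=-f$ that is positive at all $p_i$ and~$p_j'$, such that $W=f^{-1}(0)$ is regular and transverse to~$\widehat Z$. Orient $W$ as the boundary of $\{f\ge0\}$. Since $W/\si$ is dual to $w_1(Y/\si)$,
\begin{equation}\label{W_e}
v_*[W]=A(u)-A(u'),\qquad\tla(u)+\tla(u')=\tfrac12\#(W\cap\widehat Z).
\end{equation}

The involution $\si$ is free and orientation-preserving on~$W$. Using another anti-invariant function, cut $W$ into $W^+$ and $\si(W^+)$ along circles missing~$\widehat Z$. On $\prt W^+$, the involution is free and orientation-reversing, so it preserves no circle. Thus $\prt W^+=c-\si c$ for a union $c$ of oriented circles. Let $E$ be a union of disks in~$X$ bounded by~$v(c)$. The cycle
$$A_0=v(W^+)-E+\phi E$$
satisfies $A_0+\phi_*A_0=v_*[W]$. Extend $s$ transversally over~$E$, and by conjugation over~$\phi E$. These two extensions have equally many zeros. Hence $\lr{c_1,A_0}\equiv\#(W^+\cap\widehat Z)$ modulo~2, and the claim follows from~\eqref{W_e}.
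\end{proof}

\begin{lmm}\label{R0_lmm}
If $(\Si,\si)$ is not separating, every element of~$R_0$ equals $(A(u),\tla(u))$ for a punctured loop~$u$ starting at~$u_0$ with $h=\mathrm{id}$ and constant motion.
\end{lmm}

\begin{proof}
The preimage of a one-sided simple curve in~$\Si/\si$ is an invariant circle $c\subset\Si-\Si^\si$. Take the constant loop and an invariant solid torus $Q$ around $\{\frac12\}\times c$. A meridian disk~$\De$ and its conjugate cut~$Q$ into two conjugate balls. Given $A\in H_2(X;\Z)=\pi_2(X)$, add $A$ to the map on~$\De$, make the conjugate change on~$\si(\De)$, and extend radially to the two punctured balls. The involution preserves the direction of~$c$ and so reverses the orientation of the meridian disks. The flux is therefore $\pm(A+\phi_*A)$.

In Proposition~\ref{sign_prp}, take $C$ independent of~$t$, and a section that is independent of~$t$ outside~$Q$ and nonzero on~$\prt Q$. Only $Z\cap Q$ contributes to~\eqref{sign_e}. In $Q/\si$, the disk $\De$ is dual to~$w_1$. Thus $\tla(u)=\#(Z\cap\De)=\lr{c_1,A}$ modulo~2.
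\end{proof}

\subsection{Proofs of Theorems~\ref{ns_thm} and~\ref{s_thm}}

The homotopy classes of motions of $b_1,\ldots,b_k$ form a group, which maps to the group of signed permutations. The kernel is generated by the $b_i$-tori, with the other loops at rest. The image is generated by the sign changes and signed transpositions that respect the free homotopy classes of the~$b_i$. So the group is generated by the $b_i$-tori, the $b_i$-Klein bottles, and the \textsf{exchanges}. An exchange moves $b_i$ to $b_j$ or~$\bar b_j$ by some homotopy and moves the latter loop to~$b_i$ by the inverse homotopy. Its torus is homotopic to one whose map factors through~$b_i$, so it has $q=0$. The motions that reverse no loop are generated by the tori and the exchanges of $b_i$ with~$b_j$.

\begin{proof}[Proof of Theorem~\ref{s_thm}]
The motion of a loop reverses no~$b_i$ if $h$ preserves the halves, and is a reversal otherwise. For each motion~$H$ of either kind, there is a corresponding $h\in\cD_\si$. By Lemma~\ref{ext_lmm}(1), $H$ extends to a punctured loop~$u$ with $p_1\in(0,1)\times\Si^+$. Its flux is the class of the boundary of $[0,1]\times\Si^+$, so
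\begin{equation}\label{flux_e}
A(u)=-[H]\qquad\text{or}\qquad A(u)=-[H+\beta+\phi\beta],
\end{equation}
respectively. By Lemma~\ref{ext_lmm}(2), $H$ is the motion of an unpunctured loop if and only if this class vanishes.

By Corollary~\ref{sep_crl}, the sign for a reversal is the left-hand side of~\eqref{rev_e}. So all loops interchanging the halves have sign~0 if and only if (S3) holds.

For the other motions, the same corollary gives $\ve(u)=q(H)+\sgn\pi_-+(n+1)\sgn\pi$. The map $H\mapsto([H],\ve(u))$ is a homomorphism. Its image is generated by the pairs $([H],q(H))$ for the tori and $(0,\lr{w_1(TL),b_i}+n+1)$ for the exchanges. All loops preserving the halves have sign~0 if and only if this image does not contain $(0,1)$.

A subgroup of $H_2(X;\Z)\oplus\Z_2$ omits $(0,1)$ exactly when it is the graph of a homomorphism defined on a subgroup of $H_2(X;\Z)$. Since $\R/2\Z$ is divisible, this holds exactly when it lies in the graph of a homomorphism $\vp\colon H_2(X;\Z)\to\R/2\Z$. For the image above, this is (S1) and~(S2).
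\end{proof}

\begin{proof}[Proof of Theorem~\ref{ns_thm}]
Let $R\subset H_2(X;\Z)\oplus\Z_2$ be the group of pairs $(A(u),\ve(u))$ of punctured loops starting at~$u_0$. Since $\Si-\Si^\si$ is connected, Lemma~\ref{ext_lmm}(2) shows that all loops starting at~$u_0$ have sign~0 if and only if $(0,1)\notin R$. By Lemma~\ref{R0_lmm}, $R_0\subset R$. If $L$ is not orientable, some disk~$\De$ has odd Maslov index. Taking $A=\De-\phi\De$ then shows that $(0,1)\in R_0$ and that (N2) fails. We thus assume that $L$ is orientable.

The surface $\Si/\si$ has $k$ boundary circles and $g+1-k\ge1$ crosscaps. Its diffeomorphisms realize all signed permutations of the boundary circles, and each of them lifts to an element of~$\cD_\si$. By Lemma~\ref{ext_lmm}(1), every motion extends to a punctured loop.

By Lemma~\ref{key_lmm}, $(A,\tla)$ modulo~$R_0$ is a homomorphism on the group of motions, and it can be computed on any surface. We use the disjoint union of the $k$ real spheres $\De_i\cup\phi\De_i$. For a torus or a Klein bottle, only one sphere moves. For an exchange, we interchange two copies of the same sphere. By \eqref{flux_e} and Corollary~\ref{sep_crl}, the values on the generators are, up to sign, as in the middle column below.
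$$\begin{array}{l|l|c}
\text{generator}&(A,\tla)\bmod R_0&\delta\text{ if }k=g\\ \hline
b_i\text{-torus }H&\big([H],\,w_2(H)\big)&0\\
b_i\text{-Klein bottle }H&\big([H+\De_i+\phi\De_i],\,w_2(H)+\tfrac12\mu(\De_i)\big)&1\\
\text{exchange}&(0,0)&1
\end{array}$$

If $k=g$, there is one crosscap and the boundary circles form a basis of $H_1(\Si/\si;\R)$. So $\delta$ depends only on the motion and is given by the last column. If $k<g$, there is a diffeomorphism of~$\Si/\si$ that fixes the boundary and interchanges two crosscaps. The space $H_1(\Si/\si;\R)$ is generated by the crosscaps and the boundary circles with one relation, which this diffeomorphism preserves. So it has $\delta=1$. Extending the constant motion with this diffeomorphism shows that $(0,n+1)\in R$.

In both cases, \eqref{eps_e} now shows that $R$ is generated by
\begin{itemize}
\item the subgroup $R_0$;
\item the pairs $([H],w_2(H))$ for the $b_i$-tori;
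\item the pairs $\big([H+\De_i+\phi\De_i],\,w_2(H)+\frac12\mu(\De_i)+n+1\big)$ for the $b_i$-Klein bottles;
\item the pair $(0,n+1)$, if $k<g$ or an exchange exists.
\end{itemize}
As in the previous proof, $(0,1)\notin R$ if and only if $R$ lies in the graph of some~$\vp$. This is (N1) and~(N2).
\end{proof}

\section{Applications}\label{appl_sec}

\subsection{Fermat hypersurfaces}

\begin{proof}[Proof of Corollary~\ref{F_crl}]
By the Lefschetz Hyperplane Theorem, $X$ is simply connected and $H_2(X;\Z)=\Z$. The involution acts on this group by~$-1$, so all invariant classes vanish. The value of $c_1$ on the generator is $\iota=n+2-a$.

Raising the coordinates to the $a$-th power is a homeomorphism of $\R\P^{n+1}$ taking $L$ to a hyperplane. So $\pi_1(L)=\Z_2$ is detected by the hyperplane class $y\in H^1(L;\Z_2)$, and every loop is homotopic to its reverse. Since $a$ is odd, $w(TL)=(1+y)^{n+1}$. Call a loop~$b$ odd if $\lr{y,b}=1$. The class $y^2$ vanishes on tori and takes the value $\lr{y,b}$ on a $b$-Klein bottle.

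The degree of a real map is congruent modulo~2 to its number of odd boundary loops, as is seen by intersecting with a real hyperplane. Any boundary loops extend to a real map, and adding conjugate spheres changes the degree by any even number. So this congruence is the only restriction on the~$b_i$.

Suppose $n$ is odd. Then $\iota$ is even and $L$ is orientable. All conditions hold except possibly the last equation in~(N2) and~(S3). Since $\binom{n+1}2+\frac\iota2\equiv\frac{a-1}2$ modulo~2, these two become
$$\tfrac{a-1}2\lr{y,b_i}=0\quad\text{for all }i\qquad\text{and}\qquad\tfrac{a-1}2\,d=0$$
in~$\Z_2$, respectively. An odd loop occurs for some degree~$d$ real map unless $k\le1$ and $d$ is even. This gives (1) and~(2).

Suppose $n$ is even. Then $\iota$ is odd, so (N2) fails, and $w_1(TL)=y$. In the separating case, a contractible~$b_i$ can be carried around an odd loop. The resulting torus has $q=1$ and violates~(S2). Such a $b_i$ occurs unless $k=1$ and $d$ is odd. In the latter case, (S1) and (S2) hold, $g=2g_+$, and \eqref{rev_e} reads $\frac n2+\frac{\iota d+1}2+\frac g2=0$. This gives~(3).
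\end{proof}

\subsection{Four-manifolds}

The parity condition in Theorem~\ref{four_thm} is of the same kind as the one used to orient real Seiberg-Witten moduli spaces; see \cite{TW,Ba}.

\begin{proof}[Proof of Theorem~\ref{four_thm}]
Since $B$ is primitive, every element of the moduli space is somewhere injective. By the adjunction formula \cite[Theorem~2.6.4]{MS}, it is an embedding. It thus suffices to show that $\ve(u)=0$ for every loop~$u$ of real symplectic embeddings of degree~$B$. Choose a loop $J_t\in\cJ_\phi$ such that $u_t$ is $J_t$-holomorphic. Let $\cN$ be the normal bundle of the embedding $i\colon M\to S^1\times X$ given by~$u$. Then $\ve(u)=\la(\cN)$.

Over a tubular neighborhood of $i(M)$, the pull-back of~$\cN$ has a tautological section. Gluing this bundle to the trivial one by means of this section gives a rank~1 real bundle pair $E\to S^1\times X$. By the definition of the Thom class, $i_!\cN=E-\C$ in $KR(S^1\times X)$. By the index theorem for real families~\cite{AS}, the analytic index equals the push-forward in $KR$-theory. Since push-forwards compose,
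$$\ind\bar\prt_\cN=\ind\mathsf D_E-\ind\mathsf D_\C\in KO(S^1),$$
where $\mathsf D_E$ is the family of Dolbeault-Dirac operators of $(X,J_t)$ twisted by~$E$. The space $\cJ_\phi$ is contractible, so $J_t$ can be taken constant on the right-hand side.

The pair $E$ is obtained from its restriction $E_0$ to a fiber by a real clutching function $X\to S^1$. Since $H^1(X;\Z)=0$, this function is $\mathrm e^{\mathrm i\theta}$ with $\theta+\theta\circ\phi=2\pi m$ for some $m\in\Z$. Deforming $\theta$ linearly to $\pi m$ shows that $E\approx E_0\otimes_\R\gamma$ for a real line bundle $\gamma\to S^1$. The class $c_1(E_0)$ is dual to~$B$, so $\ind\mathsf D_E=\chi(B)\gamma$ by Riemann-Roch. Hence $\ve(u)=\chi(B)\lr{w_1(\gamma),S^1}=0$.

For the last claim, let $X=\P^1\times\P^1$ with the standard conjugation and let $B$ be the class of curves of bidegree $(3,2)$. Then $g=2$ and $\chi(B)=12$. Let $(\Si,\si)$ have three fixed circles; it is separating. If $f_0,f_1$ are real binary cubics whose product has six distinct real roots, the curve $f_0(x)y_0^2=f_1(x)y_1^2$ is of this type. So the moduli space is nonempty for the standard~$J$.

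On the other hand, compose a degree~$B$ real map $\P^1\to X$ with a degree~1 real map $\Si\to\P^1$ that collapses two fixed circles to one point. The result violates~(S1). By Section~\ref{sc_sec}, some loop starting at this map has sign~1.
\end{proof}

\end{document}
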